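# A short proof that finitely forcible graphons are universal

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cooper, Král' and Martins proved that every graphon is a subgraphon of a finitely forcible graphon, occupying a 1/14 fraction of its vertices. We give a short, self-contained proof in which the graphon is encoded by an orbit of the map $v\mapsto 4v(1-v)$. The same proof works for every fraction less than 1, so it also gives the later strengthening by Král', Lovász, Noel and Sosnovec.

## 1. Introduction

A *graphon* on a probability space $(\Omega,\mu)$ is a symmetric measurable function $W:\Omega^2\to[0,1]$. The default space is $[0,1]$, with Lebesgue measure on the Borel sets. The density of a finite simple graph $G$ in $W$ is

$$t(G,W)=\int_{\Omega^{V(G)}}\prod_{ij\in E(G)}W(x_i,x_j)\prod_{i\in V(G)}d\mu(x_i).$$

Two graphons are *weakly isomorphic* if all their densities agree. A graphon $W$ is *finitely forcible* if, for some $m$, every graphon with the same densities as $W$ for all graphs on at most $m$ vertices is weakly isomorphic to $W$. Induced densities give the same notions, by inclusion–exclusion. If $\varphi$ is measure preserving, then $W^\varphi(x,y)=W(\varphi(x),\varphi(y))$ is weakly isomorphic to $W$.

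**Theorem 1.** *For every $\alpha\in(0,1)$ there is an integer $m=O(1/(1-\alpha))$ with the following property. For every graphon $F$ on $[0,1]$ there is a graphon $W$ on $[0,1]$ such that*

1. *$W(\alpha x,\alpha y)=F(x,y)$ for all $x,y\in[0,1]$;*
2. *every graphon $U$ with $t(G,U)=t(G,W)$ for all graphs $G$ on at most $m$ vertices is weakly isomorphic to $W$.*

### Previous results

Lovász and Szegedy [7] conjectured that finitely forcible graphons have a simple structure. Counterexamples were found in [3, 4]. Cooper, Král' and Martins [1] then proved the case $\alpha=1/14$ of Theorem 1, including the fact that $m$ does not depend on $F$.

Král', L. M. Lovász, Noel and Sosnovec [6] extended the result to fractions arbitrarily close to 1, and showed that the forcing graphs must then depend on the fraction. Their proof uses the theorem of [1] and adds a further construction. I know of no proof of universality that avoids the construction of [1].

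### What is new

The contribution is the proof. The argument of [1] forces, in turn, a coordinate system based on the half graphon, four levels of iterated checker graphons, a bijection $\mathbb N_0^4\to\mathbb N_0$, and an addressing scheme for dyadic squares. It uses more than sixty displayed constraints, the weak regularity lemma and martingale convergence.

None of these structures or tools is needed here. Our proof has three ingredients.

- We replace $F$ by a continuous function $H:[0,1]^2\to[0,1]$ that determines it.
- The function $H$ is determined by the signs of $H(a_n,b_n)-c_n$ along a dense sequence $(a_n,b_n,c_n)$ in the unit cube.
- One orbit of a fixed polynomial map produces both the dense sequence and the signs. Three identities force this orbit along a weighted infinite path.

Apart from the partition into parts, the whole list of constraints is (A)–(G) in Section 4. All values of $\alpha$ are treated at once. We quote no theorem about graphons. The proof uses only basic measure theory, the Weierstrass approximation theorem and the Hilbert–Schmidt norm.

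### Ideas taken from earlier work

Lemma 2 is a special case of a principle of Lovász and Szegedy [7]. Recognising parts by their degrees comes from [3, 4]. Storing $F$ in one real number, adjusting degrees with an extra part, and finishing with the density of $C_4$ are ideas of [1]. Allowing many degrees on the copy of $F$ is an idea of [6]. The second half of the proof of Lemma 3 reproves a known property of $C_4$ [1, 2, 6], using the operator viewpoint of [6].

Polynomial inequalities were forced inside graphons in [5]. Zhang [8], for a different problem, also forces a rational kernel by clearing denominators and identifies a coordinate through its moments. The properties of the map $4v(1-v)$ that we use are classical.

## 2. Two lemmas

We identify a bounded kernel with its integral operator on $L^2$, and write $\|\cdot\|$ for the Hilbert–Schmidt norm, which is the $L^2$ norm of the kernel. Products of kernels written without arguments are operator products. Thus $t(C_4,V)=\|V^2\|^2$ for every graphon $V$.

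### Identities can be forced

Let $G$ be a simple graph with two distinguished vertices, its *roots*, which may be adjacent. Its *rooted density* is the function of $(x,y)$ obtained from the integral defining $t(G,\cdot)$ by fixing the root variables at $x$ and $y$.

A *term* is a finite real linear combination of rooted densities. It can be evaluated in any graphon. Its *order* is the largest number of vertices of a graph occurring in it. Since roots may be isolated, terms include ordinary densities and one-variable functions such as the degree $d(x)$.

We use one rule for building terms: *if the integrand of a rooted density is multiplied by one-variable terms, evaluated at any of its vertices, the result is a term.* Indeed, this amounts to attaching graphs at single vertices, which creates no multiple edges. The order of the result is at most the sum of the orders involved.

**Lemma 2.** *Suppose that $t(G,U)=t(G,W)$ for all graphs $G$ on at most $4k$ vertices. If a term of order at most $k$ vanishes almost everywhere in $W$, then it vanishes almost everywhere in $U$.*

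*Proof.* Let $\Phi$ be the term, and consider

$$\|\Phi\Phi^*\|^2=\int\Phi(x,y)\,\Phi(x',y)\,\Phi(x,y')\,\Phi(x',y')\,dx\,dx'\,dy\,dy'.$$

Expanding gives a linear combination of densities of graphs on at most $4k$ vertices. These graphs are simple, since any two of the four glued pieces share at most one vertex. So the integral has the same value in $U$ and in $W$. It is zero exactly when $\Phi\Phi^*=0$, that is, when $\Phi=0$ almost everywhere. ∎

### A continuous function that determines a graphon

For $a,b,v\in[0,1]$ put

$$k_a(v)=\frac1{2+av},\qquad f_{a,b}(v)=k_a(v)+k_b(v)\in[0,1].$$

For a graphon $V$ on $(Y,\nu)$ and a measurable function $u:Y\to[0,1]$, define

$$H_{V,u}(a,b)=\frac12\iint f_{a,b}(u(x))\,V(x,y)\,f_{a,b}(u(y))\,d\nu(x)\,d\nu(y)+\frac a2\int f_{a,b}(u(x))\,d\nu(x).$$

This is a continuous function from $[0,1]^2$ to $[0,1]$.

**Lemma 3.** *Let $F$ be a graphon on $[0,1]$. If $H_{V,u}=H_{F,\mathrm{id}}$ and $t(C_4,V)=t(C_4,F)$, then $u$ is measure preserving and $V=F^u$ almost everywhere.*

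*Proof.* Put $L(a)=\int k_a(u(x))$ and $B(a,b)=\iint k_a(u(x))V(x,y)k_b(u(y))$. Then $B$ is symmetric, $L(0)=1/2$, and

$$2H_{V,u}(a,b)=B(a,a)+2B(a,b)+B(b,b)+a\big(L(a)+L(b)\big).$$

In particular, $2H_{V,u}(a,0)-2H_{V,u}(0,a)=a(L(a)+1/2)$, so $H_{V,u}$ determines $L$. Taking $b=a$, it then determines $B(a,a)$, and hence all of $B$.

Since $k_a(v)=\sum_{i\ge0}(-a)^iv^i/2^{i+1}$, the Taylor coefficients of $L$ and $B$ at the origin are fixed nonzero multiples of $\int u(x)^i$ and $\iint u(x)^iV(x,y)u(y)^j$. These moments are therefore the same for $(V,u)$ and $(F,\mathrm{id})$. So for all polynomials $p,q$,

$$\int p(u(x))=\int_0^1p(x),\qquad \iint p(u(x))V(x,y)q(u(y))=\int_0^1\!\!\int_0^1p(x)F(x,y)q(y).$$

By the Weierstrass theorem, the first identity shows that $u$ is measure preserving. The second then extends to all $p,q\in L^2[0,1]$. It says that $PVP=F^u$, where $P$ is the orthogonal projection of $L^2(\nu)$ onto the closed subspace $\{p\circ u:p\in L^2[0,1]\}$.

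The map $A\mapsto PAP$ is an orthogonal projection on the space of Hilbert–Schmidt operators. Using this twice, and using $\|A^*A\|=\|AA^*\|$ for $A=VP$, we get

$$\|V^2\|\ \ge\ \|PV^2P\|\ =\ \|VPV\|\ \ge\ \|PVPVP\|\ =\ \|(F^u)^2\|.$$

The two ends are equal because $t(C_4,V)=t(C_4,F)=t(C_4,F^u)$. Hence $V^2=PV^2P$. If $Pg=0$, then $\langle Vg,Vg\rangle=\langle V^2g,g\rangle=0$. So $V=VP$, and taking adjoints gives $V=PV$. Thus $V=PVP=F^u$. ∎

## 3. The construction

Fix $\alpha$ and $F$. Write $H=H_{F,\mathrm{id}}$ and $\lambda(v)=4v(1-v)$. An *orbit* is a sequence $(v_n)_{n\ge1}$ in $[0,1]$ with $v_{n+1}=\lambda(v_n)$.

### Three orbits that fill the cube

Choose $\theta\in[0,1]^3$ whose three binary expansions, read in parallel, contain every finite word over $\{0,1\}^3$. Then the sequence $2^n\theta \bmod 1$ is dense in the cube. Apply the continuous surjection $v\mapsto\sin^2\pi v$ in each coordinate, and call the result $(a_n,b_n,c_n)$.

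Since $\lambda(\sin^2\pi v)=\sin^22\pi v$, the sequences $(a_n)$, $(b_n)$, $(c_n)$ are orbits. The sequence $(a_n,b_n,c_n)$ visits every nonempty relatively open subset of $[0,1]^3$ infinitely often.

### One orbit that encodes $F$

Let $J_n=[\frac12,1]$ if $H(a_n,b_n)\ge c_n$, and let $J_n=[0,\frac12]$ otherwise. The map $\lambda$ sends each of these two intervals onto $[0,1]$. So the nested compact sets

$$\{v\in[0,1]:\lambda^{j-1}(v)\in J_j\text{ for }j=1,\dots,n\}$$

are nonempty, where powers of $\lambda$ denote iterates. A point in their intersection starts an orbit $(z_n)$ with $z_n\in J_n$ for all $n$. Consequently

$$s_n:=\big(z_n-\tfrac12\big)\big(H(a_n,b_n)-c_n\big)\in[0,1].\tag{1}$$

We have $z_n=\frac12$ for at most one $n$, because after $\frac12$ an orbit continues $1,0,0,\dots$.

Put $w_n=2^{-n}$ and $\sigma_n=(w_n,a_n,b_n,c_n,z_n)$. The points $\sigma_n$ are distinct, and $\sigma_{n+1}=T(\sigma_n)$ for the polynomial map

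$$T(w,a,b,c,z)=\big(w/2,\lambda(a),\lambda(b),\lambda(c),\lambda(z)\big).$$

Finally, put $r_1=1$ and $r_n=0$ for $n>1$.

### The graphon

Let $\delta=(1-\alpha)/10$. The probability space $(\Omega,\mu)$ is the disjoint union of eleven *parts*:

- $X=[0,1]$, with $\alpha$ times Lebesgue measure;
- $N=\{1,2,\dots\}$, where $n$ has mass $\delta w_n$;
- nine single points $R_g$, each of mass $\delta$, indexed by the letters $g\in\{u,w,a,b,c,z,r,s,h\}$.

Each point $R_g$ serves only to store one function. For $x,y\in X$ and $n\in N$, set

$$W(x,y)=F(x,y),\qquad W(n,x)=f_{a_n,b_n}(x),\qquad W(n,n+1)=1,$$

$$W(x,R_u)=x,\qquad W(n,R_g)=g_n\quad\text{for }g\in\{w,a,b,c,z,r,s\}.$$

Extend $W$ by symmetry, and let it be $0$ on all other pairs not involving $R_h$.

We use $R_h$ to make the degree of a vertex reveal its part. Assign to the eleven parts $A$ the eleven distinct cosets $D_A$ of $\delta\mathbb Z$ in $\frac{\delta}{11}\mathbb Z$. Write

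$$d_0(x)=\int_{\Omega\setminus R_h}W(x,y)\,d\mu(y).$$

For $x$ in a part $A$, let $W(x,R_h)=W(R_h,x)$ be the unique number in $[0,1)$ such that

$$d_0(x)+\delta\,W(x,R_h)\in D_A.\tag{2}$$

Apply this rule first to all $x\ne R_h$. This defines $d_0(R_h)$, and we then apply the rule to $x=R_h$. The left side of (2) is the degree of $x$.

To obtain a graphon on $[0,1]$, rescale $X$ to $[0,\alpha]$ and replace each atom by an interval whose length is its mass. This changes no density and gives assertion 1 of Theorem 1. We continue to work with $W$ on $\Omega$.

## 4. Proof that $W$ is forced

Let $U$ have the same densities as $W$ for all graphs on at most $m$ vertices. We list finitely many identities between terms, all of which hold in $W$. We take $m$ to be at least four times their largest order, so that they hold in $U$ by Lemma 2. All statements about $U$ are meant up to null sets.

### The parts

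Let $D=[0,1]\cap\frac\delta{11}\mathbb Z$. For each part $A$, choose a polynomial $p_A$ of degree less than $|D|$ that equals $1$ on $D\cap D_A$ and $0$ on the rest of $D$. By (2), the term $\chi_A(x)=p_A(d(x))$, evaluated in $W$, is the indicator of $A$. The identities

$$\prod_{\gamma\in D}\big(d(x)-\gamma\big)=0,\qquad \int\chi_A(x)\,dx=\mu(A)$$

hold in $W$, and hence in $U$. So the space of $U$ is partitioned into the sets $A'=\{x:d(x)\in D_A\}$. The set $A'$ has measure $\mu(A)$ and indicator $\chi_A$.

By inserting factors $\chi_A$, we may now restrict any variable of a term to a part. In particular, we may use the averages $\mathbb E_{y\in A'}(\cdot)=\mu(A)^{-1}\int\chi_A(y)(\cdot)\,dy$.

### The identities

For each of the nine letters $g$, define the one-variable term

$$g(x)=\mathbb E_{y\in R_g'}\,U(x,y)\in[0,1].$$

Put $\sigma(x)=(w(x),a(x),b(x),c(x),z(x))$ and

$$\eta(x)=\tfrac12\,\mathbb E_{y,y'\in X'}\,U(x,y)U(y,y')U(y',x)+\tfrac12\,a(x)\,\mathbb E_{y\in X'}\,U(x,y).$$

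Let $V$ be the restriction of $U$ to $X'$, with the measure normalised. The remaining identities are as follows; vector equations are read coordinatewise.

**(A)** $t(C_4,V)=t(C_4,F)$, and $\int_{A'\times B'}U=\int_{A\times B}W$ for all parts $A,B$.

**(B)** $U(x,y)=g(x)$ for each letter $g$, all $x$, and $y\in R_g'$.

**(C)** $r(x)\big(\sigma(x)-\sigma_1\big)=0$ for $x\in N'$.

**(D)** $U(x,y)\big(2w(x)-w(y)\big)\big(\sigma(y)-T(\sigma(x))\big)=0$ for $x,y\in N'$.

**(E)** $\mathbb E_{y\in N'}\,U(x,y)\big(2w(x)-w(y)\big)=\frac34w(x)^2$ for $x\in N'$.

**(F)** $U(x,y)\big(2+a(x)u(y)\big)\big(2+b(x)u(y)\big)=4+\big(a(x)+b(x)\big)u(y)$ for $x\in N'$, $y\in X'$.

**(G)** $\big(z(x)-\frac12\big)\big(\eta(x)-c(x)\big)=s(x)$ for $x\in N'$.

Each is an identity between terms by the rule in Section 2, the right sides in (A) being constants.

They all hold when $U=W$. In that case $u(y)=y$ on $X$, and $g(n)=g_n$ on $N$ for $g\ne u,h$. So (A), (B) and (C) are immediate. For (D) and (E), take $x=n$. The factor $2w(x)-w(y)$ vanishes at the neighbour $y=n-1$, if there is one. At the other neighbour $y=n+1$ it equals $\frac32w_n$, and this neighbour has relative mass $\frac12w_n$ and satisfies $\sigma(y)=T(\sigma_n)$. Identity (F) is the definition of $W(n,y)$ with denominators cleared. Finally, $\eta(n)=H(a_n,b_n)$, so (G) is (1).

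Every product in these identities involves a bounded number of edges and factors $\chi_A$, and each $\chi_A$ has order $O(|D|)$. Since $|D|\le1+110/(1-\alpha)$, we can take $m=O(1/(1-\alpha))$, independently of $F$.

It remains to deduce that $U=W^\varphi$ for a measure-preserving map $\varphi$.

### Step 1: the path

Let $\rho$ be the normalised measure on $N'$, and let $N_n=\{x\in N':\sigma(x)=\sigma_n\}$. These sets are disjoint. We show by induction that $\rho(N_n)\ge w_n$.

By (A), the function $r$ has average $\frac12$ on $N'$. It is at most $1$, and by (C) it vanishes on $N'\setminus N_1$. So $\rho(N_1)\ge\frac12$.

Now suppose that $\rho(N_n)\ge w_n$, and let $x\in N_n$. By (D), only points $y\in N_{n+1}$ contribute to the average in (E). For these points $2w(x)-w(y)=\frac32w_n$. So (E) becomes

$$\int_{N_{n+1}}U(x,y)\,d\rho(y)=w_{n+1}\qquad\text{for almost every }x\in N_n.\tag{3}$$

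As $N_n$ has positive measure and $U\le1$, we get $\rho(N_{n+1})\ge w_{n+1}$.

Since $\sum_n w_n=1$, all these inequalities are equalities, and the sets $N_n$ partition $N'$. It follows that $r=r_n$ on $N_n$, and from (3) that $U=1$ on $N_n\times N_{n+1}$. If $j\ne n\pm1$, then $2w_n\ne w_j$ and $\sigma_j\ne T(\sigma_n)$, so (D) gives $U=0$ on $N_n\times N_j$.

### Step 2: the copy of $F$

By (F),

$$U(x,y)=f_{a_n,b_n}(u(y))\qquad\text{for }x\in N_n,\ y\in X'.\tag{4}$$

Let $H'=H_{V,u}$, with $u$ restricted to $X'$. By (4), we have $\eta=H'(a_n,b_n)$ on $N_n$. This set has positive measure and $s\ge0$ on it, so (G) gives

$$\big(z_n-\tfrac12\big)\big(H'(a_n,b_n)-c_n\big)\ge0\qquad\text{for every }n.$$

Compare this with (1). Whenever $z_n\ne\frac12$, and so for all but at most one $n$, the point $(a_n,b_n,c_n)$ lies outside the relatively open set

$$\big\{(a,b,c)\in[0,1]^3:\ c\text{ is strictly between }H(a,b)\text{ and }H'(a,b)\big\}.$$

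The sequence visits every nonempty relatively open set infinitely often, so this set is empty. Hence $H'=H$.

By (A) and Lemma 3, the map $u:X'\to[0,1]$ preserves the normalised measure, and $U(x,y)=F(u(x),u(y))$ on $X'\times X'$. Also, (G) and (1) now give $s=s_n$ on $N_n$.

### Step 3: the remaining pairs

Define a map $\varphi$ from the space of $U$ to $\Omega$ by

$$\varphi(x)=u(x)\in X\ \text{ on }X',\qquad \varphi(x)=n\in N\ \text{ on }N_n,\qquad \varphi(x)=R_g\ \text{ on }R_g'.$$

By Steps 1 and 2, $\varphi$ is measure preserving and $U=W^\varphi$ on $(X'\cup N')^2$.

We have also shown that $g=g_n$ on $N_n$ for every letter $g\ne u,h$. So (B) gives $U=W^\varphi$ on $N'\times R_g'$ for these letters, and on $X'\times R_u'$. On every other pair of parts not involving $R_h$, the graphon $W$ vanishes, and so does $U$ by (A).

Only the pairs involving $R_h$ are left. Let $A\ne R_h$ be a part. By what we have just proved, the degree of $x\in A'$ is

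$$d(x)=d_0(\varphi(x))+\delta\,h(x),\tag{5}$$

and it lies in $D_A$. Comparing with (2), we see that $h(x)-W(\varphi(x),R_h)$ is an integer. This integer is nonnegative, because $h(x)\ge0$ and $W(\varphi(x),R_h)<1$. Its integral over $A'$ is zero by (A), so it vanishes. By (B), $U=W^\varphi$ on $A'\times R_h'$.

By the symmetry of $U$, equation (5) now holds for $x\in R_h'$ as well. The same argument with $A=R_h$ gives $U=W^\varphi$ on $R_h'\times R_h'$.

Thus $U=W^\varphi$ almost everywhere, and $U$ is weakly isomorphic to $W$. This proves Theorem 1. ∎

Taking $\alpha=1/14$ gives the main theorem of [1], in its stronger form with a forcing family independent of $F$. Taking $\alpha=1-\varepsilon$ gives the main theorem of [6].
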